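# Dagger closure is persistent and independent of the valuation

Claude

*Autonomous unpublished manuscript*

### with applications to extended plus closure and core-hull duality

**Abstract.** We show that the Hochster–Huneke dagger closure over a complete local domain does not depend on the valuation used to define it. This was open in equal characteristic zero and in mixed characteristic. We further show that dagger closure has test elements and is persistent along every homomorphism from an excellent domain to a domain, even when the characteristic changes. The main tool is that annihilators in $R^+$ are stable under suitable differential operators. As applications, we prove that Heitmann's full extended plus closure and full rank one closure coincide and are persistent over complete local domains, and we obtain core-hull duality for dagger closure in every characteristic.

**Contents.** 1. Introduction. 2. Background. 3. Annihilators in the absolute integral closure. 4. Annihilators are stable under differentiation. 5. Independence of the valuation and test elements. 6. Dagger closure and extended plus closure. 7. Dagger closure is persistent. 8. Dagger cores and hulls. 9. Examples.

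## 1. Introduction

Dagger closure was introduced by Hochster and Huneke [HH91] as a description of tight closure that does not mention Frobenius. Given a complete local domain $(R,\mathfrak m)$, they fix a valuation $v$ on the absolute integral closure $R^+$ that is positive on $\mathfrak m$. An element $u$ lies in $I^{\dagger v}$ if elements of $R^+$ of arbitrarily small value multiply $u$ into $IR^+$. In characteristic $p$ they proved that $I^{\dagger v}=I^*$.

The definition makes sense in every characteristic, so dagger closure is a natural candidate for a characteristic-free tight closure. Heitmann [He01] introduced variants in mixed characteristic, whose colon-capturing was established by Heitmann and Ma [HM]. Roberts, Singh, and Srinivas [RSS] used abelian varieties to produce nontrivial dagger closures in characteristic zero. Brenner and Stäbler showed that dagger closure is trivial in regular domains containing a field [BS12], and that its graded version is solid closure in dimension two [BS13].

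Two foundational matters have remained unsettled outside characteristic $p$. First, as noted in [HH91, p. 236], different valuations might give different closures. Patankar [Pa21, Pa22] records this as open in both equal characteristic zero and mixed characteristic. One can sidestep the issue by imposing the condition for all valuations, as in [He01, BS12], and we write $I^\dagger$ for the resulting closure. Second, it is not clear that this closure is persistent, since a surjection of rings may send all the small multipliers to zero.

In this paper we settle both matters.

**Theorem A** (See Theorem 5.1). *Let $(R,\mathfrak m)$ be an excellent local domain with local normalization, for instance a complete local domain. Let $L\subseteq M$ be finitely generated $R$-modules. Then $L^{\dagger v}_M=L^\dagger_M$ for every real valuation $v$ on $R^+$ that is nonnegative on $R$ and positive on $\mathfrak m$.*

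**Theorem B** (See Theorem 7.1). *Dagger closure of finitely generated modules is persistent along every homomorphism $R\to T$ from an excellent domain to a domain. In particular, $I^\dagger T\subseteq (IT)^\dagger$ for every ideal $I$ of $R$.*

Theorem B covers reduction from characteristic zero to characteristic $p$. It also covers maps that are not local.

In characteristic $p$, such results come from test elements: there is one $c\ne0$ with $c^{1/q}I^*\subseteq IR^+$ for all $q$. The literal analogue is false in characteristic zero (Example 9.1), but it holds up to integral closure.

**Theorem C** (See Theorem 5.2). *Let $R$ be an excellent local domain and $I$ an ideal. Let $0\ne c\in I$ be such that $R_c$ is regular, and in mixed characteristic $(0,p)$ assume $c\in pR$. Then $u\in I^\dagger$ if and only if $c^{1/n}$ is integral over $(IR^+:_{R^+}u)$ for every $n\geq1$.*

In mixed characteristic the integral closure can be removed for ideals containing a power of $p$. This identifies two closures of Heitmann.

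**Theorem D** (See Corollaries 6.2 and 7.2). *Over complete local domains of mixed characteristic, full extended plus closure equals full rank one closure. It can be tested with any one nonzero $c\in pR$ for which $R_c$ is regular, and it is persistent.*

Epstein, R.G., and Vassilev [ERV] attach a dual interior, cores, and hulls to any Nakayama closure, with tight closure as their main example. Our results give a version of that example in every characteristic.

**Theorem E** (See Proposition 8.1 and Corollary 8.2). *Over a complete local domain, dagger closure is a Nakayama closure. Dagger cores and dagger hulls are Matlis dual and do not depend on the valuation.*

The proofs rest on the following observation. Suppose $b$ kills $M$, and let $\mathfrak a\subseteq R^+$ be the annihilator of $u\otimes1\in M\otimes R^+$. Then $\mathfrak a$ is preserved by every endomorphism of $R^+$ that is congruent to the identity modulo $b$ on $R$. In characteristic zero, Taylor's formula supplies many such endomorphisms. It follows that $\mathfrak a^j\cap R$ is stable under differentiation, at the cost of one factor of a fixed element for each derivative. A multiplier of small value yields a power series in $\mathfrak a^j$ whose order is small compared with $j$. We differentiate it until little more than a power of the fixed element remains.

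This parallels the role of differential operators in the theory of test ideals [Sm]. The reduction to height one primes in Section 7 follows [HH94, Theorem 6.24], and Proposition 6.3 is modeled on the perturbed test ideals of [MS]. The characteristic $p$ cases of our theorems are essentially contained in [HH91, HH94, BS12]. Extended plus closure of $\mathfrak m$-primary ideals is studied by perfectoid methods in [CLMST], and Theorem D may overlap with that work for such ideals. Other tight-closure-like operations in characteristic zero appear in [EMRS]. We neither use nor address colon-capturing.

Section 2 collects definitions and the results we quote. Section 3 contains preliminary lemmas on annihilators, and Section 4 contains the differentiation argument. We prove Theorems A and C in Section 5, treat mixed characteristic in Section 6, and prove persistence in Section 7. Section 8 concerns cores and hulls, and Section 9 gives examples showing the limits of our results.

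## 2. Background

In this section we fix notation and state the known results that we need. All rings are commutative, and $M$ always denotes a finitely generated module. For a domain $R$, we write $R^+$ for its integral closure in an algebraic closure of its fraction field.

**Definition 2.1.** A *semivaluation* on a domain $S$ is a map $w:S\to[0,\infty]$ satisfying
$$w(1)=0,\quad w(0)=\infty,\quad w(ab)=w(a)+w(b),\quad w(a+b)\geq\min\{w(a),w(b)\}.$$
Its *center* is the prime $\{w>0\}$ and its *support* is the prime $\{w=\infty\}$. It is a *valuation* if its support is zero. The trivial valuation is allowed. For $X\subseteq S$ we put $w(X)=\inf_{a\in X}w(a)$.

Every semivaluation on $R$ extends to $R^+$. For a semivaluation on $R^+$, the center and support *on $R$* are obtained by contraction.

**Definition 2.2.** Let $R$ be a domain and $u\in M$. Set
$$\mathfrak a_R(u)=\{a\in R^+ : u\otimes a=0\text{ in }M\otimes_RR^+\}.$$
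We write $\mathfrak a$ when no confusion is possible. For a semivaluation $w$ on $R^+$, we say that $u$ is *$w$-null* if $w(\mathfrak a_R(u))=0$.

For $L\subseteq M$, let $L^{\dagger w}_M$ be the set of elements whose image in $M/L$ is $w$-null. The *dagger closure* $L^\dagger_M$ is the intersection of the $L^{\dagger v}_M$ over all valuations $v$ on $R^+$.

Multiplying annihilators together shows that these are closure operations. They are functorial and residual by construction, so we usually assume $L=0$.

**Remark 2.3.**

1. Let $R\subseteq S$ be an integral extension of domains and $\Omega$ an absolutely integrally closed domain. Every homomorphism $R\to\Omega$ extends to $S$, by lying over for $\Omega\to\Omega\otimes_RS$.
2. Hence a map of domains $R\to T$ extends to $R^+\to T^+$, carrying $\mathfrak a_R(u)$ into $\mathfrak a_T(u)$. If the map is injective then so is its extension, and valuations restrict to valuations. Thus dagger closure is persistent along injections.
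3. The ideal $\mathfrak a_R(u)$ is unchanged when $R$ is replaced by an integral extension domain, and it commutes with localization. So whether $u$ is $w$-null can be decided after localizing $R$ at the center of $w$.

**Theorem 2.4.** *The following hold.*

1. (Izumi–Rees [Re, HüS].) *If $\mu$ and $\nu$ are divisorial valuations centered on the maximal ideal of a complete local domain $R$, then $\mu\leq C\nu$ on $R$ for some constant $C$.*
2. ([Na, (38.3)].) *If $A$ is a regular local ring and $\mathfrak q$ a prime, then $\operatorname{ord}_{A_\mathfrak q}\leq\operatorname{ord}_A$ on $A$.*
3. (Artin approximation [Po].) *If $R$ is excellent and local, then every finitely generated $R$-subalgebra of $\widehat R$ has an $R$-algebra homomorphism to the henselization $R^h$.*
4. ([HH91, Theorem 3.1]; see [Ho] for modules.) *Let $R$ be a complete local domain of characteristic $p$. If $u\in M$ is null for an extension to $R^+$ of a $\mathbb Z$-valued valuation centered on the maximal ideal, then $u\in0^*_M$.*
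5. ([HH94, Theorem 6.1].) *Let $R$ be an excellent local domain of characteristic $p$, and let $c\neq 0$ with $R_c$ regular. Then a power of $c$ is a completely stable test element. In particular, $u\in0^*_M$ if and only if this holds over $\widehat R/\mathfrak q$ for each minimal prime $\mathfrak q$ of $\widehat R$.*
6. (Heitmann's Briançon–Skoda theorem [He97]; see also [RS].) *Let $S$ be a complete local domain of mixed characteristic $(0,p)$, and let $J$ be generated by $n$ elements, one of which is a power of $p$. Then $\overline{J^n}\subseteq JS^+$.*
7. (The direct summand theorem [An].) *A regular Noetherian ring is a direct summand of each of its module-finite extensions.*

In characteristic $p$, the equation $cu^q=0$ says that $u\otimes c^{1/q}=0$ in $M\otimes R^{1/q}$. Hence $0^*_M\subseteq0^\dagger_M$, with equality over complete local domains by (4).

## 3. Annihilators in the absolute integral closure

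In this section we reduce questions about $\mathfrak a$ to questions about elements of $R$ or of its completion.

**Lemma 3.1.** *Let $R$ be a Noetherian domain, let $u\in M$ be a torsion element, and let $c\ne0$ be such that $M_c$ is projective. For $k\gg0$, the element $u$ and its image in $M/c^kM$ have the same ideal $\mathfrak a$.*

*Proof.* The map $\operatorname{Hom}(M,R)\otimes M\to\operatorname{End}(M)$ becomes an isomorphism after inverting $c$. So for $k\gg0$, multiplication by $c^k$ on $M$ factors through a free module. Therefore $c^k$ kills every torsion element of $M\otimes R^+$. If $u\otimes a=c^ky$, then $y$ is torsion, whence $u\otimes a=0$. ∎

Such a $c$ always exists by generic freeness. Note also that $u$ is torsion whenever it is null for some valuation.

**Lemma 3.2.** *If $R$ is a normal domain and $w$ is a semivaluation on $R^+$, then*
$$w(\mathfrak a)=\inf_{j\geq1}\frac{w(\mathfrak a^j\cap R)}{j}.$$
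*In particular, $w(\mathfrak a)$ depends only on $w|_R$.*

*Proof.* Clearly $w(\mathfrak a^j\cap R)\geq jw(\mathfrak a)$. Conversely, let $a\in\mathfrak a$ with $w(a)<\infty$, and let $X^n+f_1X^{n-1}+\dots+f_n$ be its minimal polynomial over the fraction field of $R$. The ideal $\mathfrak a$ is stable under $\operatorname{Aut}(R^+/R)$, so it contains all the roots. Hence $f_j\in\mathfrak a^j\cap R$. The equation $a^n=-\sum f_ja^{n-j}$ forces $w(f_j)\leq jw(a)$ for some $j$. ∎

For the rest of this section, $(R,\mathfrak m)$ is an excellent normal local domain of positive dimension. Its completion $\widehat R$ is then a normal domain. We fix an embedding $R^+\subseteq\widehat R^+$ and write $\widehat{\mathfrak a}=\mathfrak a_{\widehat R}(u)$, so that $\mathfrak a\subseteq\widehat{\mathfrak a}$.

**Lemma 3.3.** *Suppose $u$ is $v$-null for some valuation $v$ centered on $\mathfrak m$.*

1. *Over $\widehat R$, the element $u$ is null for every divisorial valuation centered on $\mathfrak m\widehat R$.*
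2. *Let $A\subseteq\widehat R$ be a regular local subring over which $\widehat R$ is finite, with norm $\mathrm N:\widehat R\to A$. For every $\varepsilon>0$ there are $j\geq1$ and $0\neq f\in\mathfrak a^j\cap R$ with $\operatorname{ord}_A(\mathrm Nf)\leq\varepsilon j$.*

*Proof.* Let $\nu_1,\dots,\nu_k$ be the Rees valuations of $\mathfrak m\widehat R$, scaled so that $\nu_i(\mathfrak m)=1$. For $0\ne f\in R$, Rees's valuation theorem [HuS, Chapter 10] gives
$$\min_i\nu_i(f)=\lim_{n\to\infty}\frac{\operatorname{ord}_{\mathfrak m}(f^n)}{n}\leq\frac{v(f)}{v(\mathfrak m)}.$$
By Theorem 2.4(1), every divisorial valuation $\mu$ centered on $\mathfrak m\widehat R$ therefore satisfies $\mu\leq C_\mu v$ on $R$. Lemma 3.2 now gives (1).

The function $\operatorname{ord}_A\circ\,\mathrm N$ is a positive linear combination of the finitely many extensions of $\operatorname{ord}_A$ to $\widehat R$. These are divisorial and centered on $\mathfrak m\widehat R$. So $\operatorname{ord}_A\circ\,\mathrm N\leq Cv$ on $R$ for some $C$, and (2) also follows from Lemma 3.2. ∎

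A semivaluation $w$ with center $\mathfrak m$ has $w(\mathfrak m)>0$. Hence $w|_R$ extends by continuity to a semivaluation $\widehat w$ on $\widehat R$.

**Lemma 3.4.** *Let $w$ be a semivaluation on $R^+$ with center $\mathfrak m$ on $R$. If $g\in\widehat{\mathfrak a}^{\,j}\cap\widehat R$, then $jw(\mathfrak a)\leq\widehat w(g)$.*

*Proof.* We may assume $\widehat w(g)<\infty$. Choose $t$ with $tw(\mathfrak m)>\widehat w(g)$, and choose $g_0\in R$ with $g-g_0\in\mathfrak m^t\widehat R$. Then $w(g_0)=\widehat w(g)$.

Fix a presentation of $M$. The membership $g\in\widehat{\mathfrak a}^{\,j}$ is witnessed by finitely many equations among finitely many elements of $\widehat R^+$. These express $g$ as a sum of products of $j$ elements, and say that each of those elements kills $u$. Choose a finitely generated $R$-subalgebra $R_1\subseteq\widehat R$ over which all of the elements involved are integral, and such that $g-g_0\in\mathfrak m^tR_1$. Let $R_2$ be the ring they generate over $R_1$.

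Let $\Omega$ be the localization of $R^+$ at the center of $w$. It is an absolutely integrally closed local domain, hence henselian, so $R\to\Omega$ factors through $R^h$. By Theorem 2.4(3) and Remark 2.3(1), there is an $R$-algebra map $\theta:R_2\to\Omega$.

The annihilator of $u\otimes1\in M\otimes\Omega$ is $\mathfrak a\Omega$, so $\theta(g)\in\mathfrak a^j\Omega$. Also $\theta(g)-g_0\in\mathfrak m^t\Omega$. Thus $jw(\mathfrak a)\leq w(\theta(g))=w(g_0)=\widehat w(g)$. ∎

## 4. Annihilators are stable under differentiation

In this section we prove the result from which our main theorems follow. For the first two statements, $(R,\mathfrak m)$ is a complete local domain of characteristic zero with coefficient ring $\Lambda$. If $\mathbb Q\subseteq R$, then $\Lambda$ is a field and we set $\pi=1$. Otherwise $\Lambda$ is a discrete valuation ring with uniformizer $p$, and we set $\pi=p$.

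Suppose $R$ is finite over a subring $A=\Lambda[[x_1,\dots,x_r]]$. The derivations $\partial_i=\partial/\partial x_i$ extend uniquely to commuting derivations of the fraction field of $R$. For a multi-index $\alpha$, put $\partial^{[\alpha]}=\partial^\alpha/\alpha!$. These operators preserve $A$.

**Lemma 4.1.** *Let $\mathfrak p$ be a prime such that $R_\mathfrak p$ is regular and $\pi\notin\mathfrak p$. Then $A$ can be chosen so that for some $\Delta\in R\setminus\mathfrak p$ we have $\Delta\partial_i(R)\subseteq R$ for all $i$.*

*Proof.* Let $s=\operatorname{ht}\mathfrak p$. We choose $x_1,\dots,x_s\in\mathfrak p$ successively by prime avoidance. We take $x_i$ outside the contraction of $(x_1,\dots,x_{i-1})R_\mathfrak p+\mathfrak p^2R_\mathfrak p$. We also take it outside the minimal primes of $(x_1,\dots,x_{i-1})$ in equal characteristic, and of $(p,x_1,\dots,x_{i-1})$ in mixed characteristic. None of these primes contains $\mathfrak p$. Indeed, in the first case their heights are less than $s$, and in the second their heights are at most $s$ and they contain $p$.

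The $x_i$ generate $\mathfrak pR_\mathfrak p$. Together with $p$ in mixed characteristic, they extend to a system of parameters, which defines $A$. The prime $\mathfrak p\cap A$ has height $s$, so it equals $(x_1,\dots,x_s)A$. Its residue field has characteristic zero. Hence $A\to R$ is unramified at $\mathfrak p$, and it is flat there because both local rings are regular of dimension $s$.

So $A\to R$ is étale at $\mathfrak p$, and each $\partial_i$ preserves $R_\mathfrak p$. Take $\Delta\notin\mathfrak p$ clearing the denominators of the derivatives of a finite set of $A$-module generators of $R$. ∎

**Proposition 4.2.** *Suppose $0\neq\Delta\in R$ satisfies $\Delta\partial_i(R)\subseteq R$ for all $i$, and suppose $b\in\mathfrak m$ kills $M$. Put $h=\pi\Delta^2b$. Let $u\in M$ and $f\in\mathfrak a^j\cap R$. Then for every multi-index $\alpha$,*
$$h^{|\alpha|}\partial^{[\alpha]}f\in\mathfrak a^j\cap R.$$

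*Proof.* The quotient rule gives $\partial_i(\Delta^{-k}R)\subseteq\Delta^{-k-2}R$, so $\Delta^{2|\alpha|}\partial^\alpha(R)\subseteq R$. Also $\pi^{|\alpha|}/\alpha!\in R$. By the Leibniz rule,
$$y\longmapsto\sum_\alpha(\pi\Delta^2)^{|\alpha|}(\partial^{[\alpha]}y)\,U^\alpha$$
is therefore a ring homomorphism $R\to R[[U_1,\dots,U_r]]$.

Let $\lambda\in(R^+)^r$. The ring $R[\lambda]$ is $\mathfrak m$-adically complete, so we may substitute $U_i=b\lambda_i$. This gives a ring homomorphism
$$\psi:R\to R[\lambda],\qquad\psi(y)=\sum_\alpha h^{|\alpha|}(\partial^{[\alpha]}y)\,\lambda^\alpha,$$
with $\psi(y)\equiv y\pmod{bR[\lambda]}$. Extend $\psi$ to an endomorphism of $R^+$ by Remark 2.3(1).

We claim that $\psi(\mathfrak a)\subseteq\mathfrak a$. Write $M=R^n/L$ and lift $u$ to $R^n$. Let $L^+$ be the $R^+$-span of $L$ in $(R^+)^n$, so that $a\in\mathfrak a$ if and only if $au\in L^+$. Let $\psi$ act on vectors coordinatewise. Since $bR^n\subseteq L$, we have $\psi(y)-y\in L^+$ for every $y\in R^n$. In particular $\psi(L^+)\subseteq L^+$. So for $a\in\mathfrak a$,
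$$\psi(a)u=\psi(au)-\psi(a)\bigl(\psi(u)-u\bigr)\in L^+,$$
which proves the claim.

It follows that $\psi(f)\in\mathfrak a^j$. Since $b\in\mathfrak a$, the terms of $\psi(f)$ with $|\alpha|\geq j$ sum to an element of $b^jR[\lambda]\subseteq\mathfrak a^j$. Hence
$$\sum_{|\alpha|<j}h^{|\alpha|}(\partial^{[\alpha]}f)\,\lambda^\alpha\in\mathfrak a^j\qquad\text{for all }\lambda\in(R^+)^r.$$
The local ring $R^+$ has infinite residue field, so it contains $j$ elements whose pairwise differences are units. Inverting a Vandermonde matrix in each variable shows that every coefficient of this polynomial in $\lambda$ lies in $\mathfrak a^j$. For $|\alpha|\geq j$, the element $h^{|\alpha|}\partial^{[\alpha]}f$ already lies in $b^jR$. ∎

We now allow any characteristic, and drop completeness.

**Theorem 4.3.** *Let $(R,\mathfrak m)$ be an excellent normal local domain, and suppose $u\in M$ is $v$-null for some valuation $v$ centered on $\mathfrak m$. Let $w$ be a semivaluation on $R^+$ with center $\mathfrak m$ and support $\mathfrak p$ on $R$. Assume that*

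- *$R_\mathfrak p$ is regular,*
- *$M_\mathfrak p=0$, and*
- *$R/\mathfrak p$ has the same characteristic as $R$.*

*Then $u$ is $w$-null.*

*Proof.* If $\mathfrak p=\mathfrak m$ then $M=0$. So assume $\mathfrak p\ne\mathfrak m$, whence $0<w(\mathfrak m)<\infty$.

First suppose $R$ has characteristic $p$. By Lemma 3.3(1) and Theorem 2.4(4), $u$ lies in the tight closure of zero in $\widehat M$. By Theorem 2.4(5), some $c\in R\setminus\mathfrak p$ is a test element for $\widehat R$. Then $c^{1/q}\in\widehat{\mathfrak a}$ for all $q=p^e$. Lemma 3.4 gives $w(\mathfrak a)\leq w(c)/q$, so $w(\mathfrak a)=0$.

Now suppose $R$ has characteristic zero. The support $\widehat{\mathfrak p}$ of $\widehat w$ lies over $\mathfrak p$, so $\widehat R$ is regular at $\widehat{\mathfrak p}$ by excellence. Choose $A\subseteq\widehat R$ and $\Delta\notin\widehat{\mathfrak p}$ as in Lemma 4.1, and choose $b\in\mathfrak m\setminus\mathfrak p$ killing $M$. For $h=\pi\Delta^2b$, both $w(\pi)$ and $\widehat w(h)$ are finite.

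Let $\varepsilon>0$, and take $j$ and $f$ as in Lemma 3.3(2). The norm $G=\mathrm Nf$ is a multiple of $f$ in $\widehat R$. So $G\in\widehat{\mathfrak a}^{\,j}\cap A$, and its order $\rho$ in $A$ is at most $\varepsilon j$.

Write $G=\sum c_\beta x^\beta$ with $c_\beta\in\Lambda$. There is a $\beta$ with $|\beta|\leq\rho$ such that $c_\beta$ divides $\pi^\rho$. Applying Taylor's formula to $\partial^{[\beta]}G$ with increment $-x$ gives
$$c_\beta=\sum_\gamma\binom{\beta+\gamma}{\beta}(-x)^\gamma\,\partial^{[\beta+\gamma]}G.$$
The terms tend to zero $\mathfrak m$-adically, so one of them has value at most $\widehat w(c_\beta)\leq\rho\,w(\pi)$. For this $\gamma$, put $\alpha=\beta+\gamma$. Then
$$\widehat w(\partial^{[\alpha]}G)\leq\rho\,w(\pi)\qquad\text{and}\qquad|\alpha|\leq\rho\Bigl(1+\frac{w(\pi)}{w(\mathfrak m)}\Bigr).$$

By Proposition 4.2, the element $g=h^{|\alpha|}\partial^{[\alpha]}G$ lies in $\widehat{\mathfrak a}^{\,j}\cap\widehat R$. It satisfies $\widehat w(g)\leq C\rho$, where
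$$C=\Bigl(1+\frac{w(\pi)}{w(\mathfrak m)}\Bigr)\widehat w(h)+w(\pi)$$
does not depend on $\varepsilon$. Lemma 3.4 gives $w(\mathfrak a)\leq C\rho/j\leq C\varepsilon$. Since $\varepsilon$ was arbitrary, $w(\mathfrak a)=0$. ∎

## 5. Independence of the valuation and test elements

In this section we apply Theorem 4.3 first to valuations and then to semivaluations.

**Theorem 5.1.** *Let $(R,\mathfrak m)$ be an excellent local domain whose normalization is local, and let $v$ be a valuation on $R^+$ centered on $\mathfrak m$. Then $L^{\dagger v}_M=L^\dagger_M$ for all $L\subseteq M$.*

*Proof.* We may assume that $L=0$ and, by Remark 2.3(3), that $R$ is normal. Let $u$ be $v$-null, and let $w$ be a valuation on $R^+$ with center $Q$ on $R$. If $Q=0$ then $w$ is trivial, and $u$ is $w$-null because $\mathfrak a\ne0$. So assume $Q\neq0$. By Lemma 3.1 we may assume that $M$ is a torsion module.

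We first find one valuation centered on $Q$ for which $u$ is null. Choose a prime $Q'$ of $\widehat R$ over $Q$, and a regular local subring $A$ over which $\widehat R$ is finite. Put $\mathfrak q=Q'\cap A$. Since $A$ is normal, $\operatorname{ord}_{A_\mathfrak q}$ has an extension $v'$ to $\widehat R$ with center $Q'$. For $f$ and $j$ as in Lemma 3.3(2), Theorem 2.4(2) gives
$$v'(f)\leq v'(\mathrm Nf)=\operatorname{ord}_{A_\mathfrak q}(\mathrm Nf)\leq\operatorname{ord}_A(\mathrm Nf)\leq\varepsilon j.$$
Thus $u$ is null for any extension of $v'|_R$ to $R^+$, and this valuation is centered on $Q$.

Now Theorem 4.3, applied to $R_Q$ with $\mathfrak p=0$, shows that $u$ is $w$-null. ∎

**Theorem 5.2.** *Let $R$ be an excellent local domain. Let $c\neq0$ be such that $R_c$ is regular and $M_c$ is projective, and in mixed characteristic assume $c\in pR$. Then $u\in0^\dagger_M$ if and only if $c^{1/n}$ is integral over $\mathfrak a_R(u)$ for every $n\geq1$.*

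*Proof.* If $c^{1/n}$ is integral over $\mathfrak a$, then $w(\mathfrak a)\leq w(c)/n$ for every valuation $w$. This proves one direction.

Conversely, let $u\in0^\dagger_M$. We may replace $R$ by its normalization, which is semilocal. By Lemma 3.1, we may also assume that $c^kM=0$ for some $k$.

Suppose $c^{1/n}$ is not integral over $\mathfrak a$. By the valuative criterion [HuS, Proposition 6.8.2], there is a valuation ring $V\supseteq R^+$, of arbitrary rank, with $c^{1/n}\notin\mathfrak aV$. Then $\mathfrak aV\subseteq c^{1/n}V$. Moreover $c$ is not a unit of $V$, because $c^k\in\mathfrak a$.

Localize $V/\bigcap_tc^tV$ at the radical of $(c)$. The result is a rank one valuation ring in which $c$ is a nonzero nonunit. It defines a semivaluation $w$ on $R^+$ with $w(c)=1$ and $w(\mathfrak a)\geq1/n$.

Let $Q$ be the center and $\mathfrak p$ the support of $w$ on $R$. Since $c\notin\mathfrak p$, the three conditions of Theorem 4.3 hold over $R_Q$. Also $u$ is null for every valuation centered on $Q$, and such valuations exist. Hence $w(\mathfrak a)=0$, a contradiction. ∎

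Taking $M=R/I$ gives Theorem C. We also find that dagger closure can be computed in the completion.

**Corollary 5.3.** *If $R$ is an excellent normal local domain, then $0^\dagger_M=M\cap0^\dagger_{\widehat M}$.*

*Proof.* One containment is Remark 2.3(2). For the other, let $u\in M\cap 0^\dagger_{\widehat M}$, and restrict to $R$ a valuation centered on $\mathfrak m\widehat R$. By Lemmas 3.2 and 3.4, $u$ is null for the restriction. Now apply Theorem 5.1. ∎

## 6. Dagger closure and extended plus closure

In this section $R$ is a complete local domain of mixed characteristic $(0,p)$ and dimension $d$. We fix a nonzero $c\in pR$ such that $R_c$ is regular.

**Theorem 6.1.** *Suppose $p^NM=0$. Then $u\in0^\dagger_M$ if and only if $c^{1/n}\in\mathfrak a_R(u)$ for every $n\geq1$.*

*Proof.* Only necessity needs proof. Fix $n$ and put $z=c^{1/(n(d+1))}$. By Theorem 5.2, $z$ is integral over $\mathfrak a$. So there is a finite extension $S\subseteq R^+$ containing $z$ such that $z$ is integral over $\mathfrak b=\mathfrak a\cap S$. We may assume that $\mathfrak b$ is a proper ideal.

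The fiber cone of $\mathfrak b$ has dimension at most $d$. Over the algebraic closure of the residue field it is therefore finite over a subalgebra generated by $d$ linear forms. Adjoin to $S$ lifts of their coefficients. Then $\mathfrak bS$ has a reduction $(y_1,\dots,y_d)$.

Put $J=(p^N,y_1,\dots,y_d)\subseteq\mathfrak a$. By Theorem 2.4(6),
$$c^{1/n}=z^{d+1}\in\overline{J^{d+1}}\subseteq JR^+\subseteq\mathfrak a.\qquad∎$$

We recall two definitions from [He01]. The *full extended plus closure* $I^{\rm epf}$ consists of the $u\in R$ for which some $c'\neq0$ satisfies $c'^{1/n}u\in(I,p^N)R^+$ for all $n$ and $N$. The *full rank one closure* is $I^{\rm r1f}=\bigcap_N(I,p^N)^\dagger$.

**Corollary 6.2.** *For every ideal $I$ we have $I^{\rm epf}=I^{\rm r1f}$, and one may always take $c'=c$. If $I$ contains a power of $p$, both closures equal $I^\dagger$.*

*Proof.* Clearly $I^{\rm epf}\subseteq I^{\rm r1f}$. For the rest, apply Theorem 6.1 to each $R/(I,p^N)$. ∎

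Our differential operators cannot move a multiplier off a prime containing $p$. For such primes we use Theorem 6.1 and Frobenius.

**Proposition 6.3.** *Let $P$ be a prime containing $p$, and put $T=R/P$. If $u\in0^\dagger_M$, then $u\otimes1\in0^*_{M\otimes T}$.*

*Proof.* We may replace $M$ by $M/pM$. Write $M=R^n/L$ with $L$ generated by $l_1,\dots,l_s$, and lift $u$ to $R^n$. For $q=p^e$, let $y^{[q]}$ denote the coordinatewise $q$th power of a vector $y$, and put
$$L_q=\textstyle\sum_iRl_i^{[q]}+pR^n.$$
By Theorem 6.1, $c^{\delta/q}u\in LR^+$ for every rational $\delta>0$. Taking $q$th powers of coordinates gives
$$c^\delta u^{[q]}\in L_qR^+\qquad\text{for all }\delta\text{ and }q.\tag{1}$$

There is a nonzero $R$-linear map $R^+\to R$. To see this, let $R$ be finite over a complete regular local subring $A$. By Theorem 2.4(7), $A\to R^+$ is pure, so it splits because $A$ is complete. Hence
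$$\operatorname{Hom}_R(R^+,\operatorname{Hom}_A(R,A))=\operatorname{Hom}_A(R^+,A)\neq0,$$
and $\operatorname{Hom}_A(R,A)$ embeds in $R$.

Define $\tau_\delta=\sum_\theta\theta(c^\delta R^+)$, where $\theta$ runs over $\operatorname{Hom}_R(R^+,R)$. These are nonzero ideals of $R$, and they grow as $\delta$ decreases. So they equal a fixed ideal $\tau\ne0$ for all small $\delta$.

Multiply (1) by an arbitrary element of $c^\delta R^+$ and apply $\theta$ coordinatewise. This gives $\tau_{2\delta}u^{[q]}\subseteq\tau_\delta L_q$. Taking $\delta$ small,
$$\tau u^{[q]}\subseteq\tau L_q\qquad\text{for all }q.\tag{2}$$

Since $\tau_P\neq0$, Nakayama's lemma provides a nonzero $R$-linear map $\gamma:\tau\to T$. Choose $t\in\tau$ with $\gamma(t)\ne0$, and apply $\gamma$ coordinatewise to (2). Writing bars for images in $T^n$, we get $\gamma(t)\,\overline u^{[q]}\in\overline L^{[q]}$ for all $q$. Thus $\overline u$ lies in the tight closure of $\overline L$. ∎

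## 7. Dagger closure is persistent

We now have the tools to prove persistence in all characteristics.

**Theorem 7.1.** *Let $R\to T$ be a homomorphism from an excellent domain to a domain. If $u\in0^\dagger_M$, then $u\otimes1\in0^\dagger_{M\otimes T}$.*

*Proof.* We induct on the height of the kernel. If the kernel is zero, Remark 2.3(2) applies.

Otherwise, replace $T$ by $T^+$, extend the map to the normalization of $R$, and replace $R$ by its normalization. This does not increase the height of the kernel. The kernel contains a height one prime $P$, and the inductive hypothesis applies to $R/P\to T$. So it suffices to treat $T=R/P$, with $R$ normal and $P$ of height one.

Let $w$ be a valuation on $T^+$. Through a map $R^+\to T^+$, view it as a semivaluation on $R^+$ with support $P$ on $R$. By Remark 2.3, we may localize $R$ at the center of $w$. We must show that $u\otimes1$ is $w$-null over $T$.

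*Case 1: $R$ and $T$ have the same characteristic.* Let $V$ be the valuation ring of an extension of $\operatorname{ord}_{R_P}$ to $R^+$. It is flat over the discrete valuation ring $R_P$, so the annihilator of $u$ in $M\otimes V$ is extended from $R_P$. This annihilator contains elements of arbitrarily small value, so it is the unit ideal. Hence $u=0$ in $M_P$, and $u\otimes1$ is a torsion element of the $T$-module $M\otimes T$.

By Lemma 3.1, there is $g\in R\setminus P$ such that $u\otimes1$ has the same ideal $\mathfrak a_T$ in $M\otimes T$ as in $(M/gM)\otimes T$. So we may replace $M$ by $M/gM$ and assume $M_P=0$. Since $R_P$ is regular, Theorem 4.3 gives $w(\mathfrak a_R(u))=0$. The image of $\mathfrak a_R(u)$ lies in $\mathfrak a_T(u)$, so $w(\mathfrak a_T(u))=0$.

*Case 2: $R$ has characteristic zero and $T$ has characteristic $p$.* By Remark 2.3(2), $u\in0^\dagger_{\widehat M}$. Proposition 6.3 shows that $u$ lies in the tight closure of zero over $\widehat R/\mathfrak q$ for every minimal prime $\mathfrak q$ of $P\widehat R$. By Theorem 2.4(5), $u\otimes1\in0^*_{M\otimes T}\subseteq0^\dagger_{M\otimes T}$. ∎

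**Corollary 7.2.** *Let $R\to T$ be a homomorphism of complete local domains of residue characteristic $p$, with $R$ of mixed characteristic. If $T$ has mixed characteristic, then $I^{\rm epf}T\subseteq(IT)^{\rm epf}$. If $T$ has characteristic $p$, then $I^{\rm epf}T\subseteq(IT)^*$.*

*Proof.* Apply Theorem 7.1 to each $(I,p^N)$. Then use Corollary 6.2 in the first case and Theorem 2.4(4) in the second. ∎

## 8. Dagger cores and hulls

In this section $(R,\mathfrak m)$ is a complete local domain, and we use the terminology of [ERV]. A closure $\mathrm{cl}$ is *Nakayama* if $L\subseteq N\subseteq(L+\mathfrak mN)^{\rm cl}_M$ implies $L^{\rm cl}_M=N^{\rm cl}_M$. The *core* of $N$ in $M$ is the intersection of the submodules $L\subseteq N$ with $L^{\rm cl}_M=N^{\rm cl}_M$. For Artinian modules $C\subseteq D$, the *hull* of $C$ in $D$ is the sum of the modules between $C$ and $D$ on which the dual interior takes the same value as on $C$.

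**Proposition 8.1.** *Dagger closure is a Nakayama closure.*

*Proof.* We may assume $L=0$. Let $n_1,\dots,n_k$ generate $N$, let $v$ be a valuation centered on $\mathfrak m$, and let $0<\varepsilon<v(\mathfrak m)$. There is $a\in R^+$ with $v(a)<\varepsilon$ such that
$$n_i\otimes a=\sum_ln_l\otimes s_{il}\quad\text{in }M\otimes R^+,\qquad s_{il}\in\mathfrak mR^+.$$
The determinant of the matrix $(a\delta_{il}-s_{il})$ kills each $n_i\otimes1$, and its value is $kv(a)<k\varepsilon$. So $N\subseteq0^{\dagger v}_M$, which equals $0^\dagger_M$ by Theorem 5.1. ∎

**Corollary 8.2.** *Let $C\subseteq D$ be Artinian $R$-modules.*

1. *The dagger hull of $C$ in $D$ is $(D^\vee/K)^\vee$, where $K$ is the dagger core of $(D/C)^\vee$ in $D^\vee$. Both may be computed with any one valuation centered on $\mathfrak m$.*
2. *If $D$ is killed by a prime $P$, then the dagger hull of $C$ over $R$ is contained in its dagger hull over $R/P$.*

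*Proof.* Part (1) follows from Proposition 8.1, Theorem 5.1, and the duality theorem [ERV, Theorem A]. For (2), Theorem 7.1 shows that every dagger reduction of $(D/C)^\vee$ over $R$ is also one over $R/P$. So the core over $R/P$ is contained in the core over $R$, and Matlis duality reverses this containment. ∎

## 9. Examples

We close with three examples that mark the limits of Theorems 5.1, 5.2, and 7.1.

**Example 9.1.** The integral closure in Theorem 5.2 cannot be removed in equal characteristic zero. Let $R=\mathbb C[[x,y,z]]/(x^3+y^3+z^3)$. By [RSS], $z^2\in(x,y)^{\dagger v}$ for the valuation given by the grading. By Theorems 5.1 and 5.2, $x^{1/n}$ is integral over $((x,y)R^+:z^2)$ for all $n$.

However, for $n\geq2$ it does not belong to this ideal. Put $s=x^{1/n}$. The ring $S=\mathbb C[[s,y,z]]/(s^{3n}+y^3+z^3)$ is normal, so by the trace it is a direct summand of every finite extension domain. But $sz^2$ is nonzero in $S/(x,y)=\mathbb C[s,z]/(s^n,z^3)$.

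**Example 9.2.** Theorem 5.1 requires the normalization to be local. Let $R$ be the local ring at the origin of $\mathbb C[x,y]/(y^2-x^2-x^3)$, and put $t=y/x$. Then $y-x=(t-1)x$, so
$$((y-x)R^+:x)=(t-1)R^+.$$
Thus $x\in(y-x)^{\dagger v}$ when $v$ is centered on the branch $t=-1$, but not when $v$ is centered on the branch $t=1$.

**Example 9.3.** Let $R=\mathbb Z[x,y,z]/(x^7+y^7-z^7)$, $I=(x^4,y^4,z^4)$, and $u=x^3y^3$. Brenner and Katzman [BK] showed that $u$ lies outside the tight closure of $I$ modulo $p$ for infinitely many primes $p$. By Theorem 7.1, no nonzero integer multiple of $u$ lies in $I^\dagger$.

Over $\mathbb Q$, on the other hand, $u$ lies in the solid closure of $I$ [BK], hence in its graded dagger closure [BS13]. So $u$ is null modulo $I$ for the valuation given by the grading. Since $IR_\mathbb Q$ is primary to the irrelevant ideal, Theorem 5.1 gives $u\in(IR_\mathbb Q)^\dagger$. Thus dagger closure, although persistent, does not commute with inverting the nonzero integers.
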